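\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\V}[2]{\|#1\|_{1\text{-}\mathrm{var};[#2]}}
\newcommand{\Eq}[1]{\textup{Eq}($#1$)}
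\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Weak existence for singular equations driven by fractional Brownian motion: a proof without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W^H$ be a fractional Brownian motion in $\R^d$ with Hurst index $H\in(0,1)$. Butkovsky, L\^e and Mytnik proved that the equation
$$
dX_t=b(X_t)\,dt+dW^H_t
$$
has a weak solution if $b\in L_p(\R^d)$ and $\frac dp<\frac1H-1$, or if $b$ is a finite measure and $H<\frac1{d+1}$. We give a short proof of both theorems, including the accompanying statements on moments, on stability and on the equivalence of two notions of solution. The stochastic sewing lemmas, the taming of singularities and the John--Nirenberg inequality of the original proof are replaced by a telescoping sum, whose terms are estimated one at a time by conditioning.
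\end{abstract}

\section{Introduction}

Let $W^H$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst index $H\in(0,1)$. The subject of this article is the stochastic differential equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+dW^H_t,\quad t\in[0,T],\qquad X_0=x\in\R^d,
\end{equation}
in which $b$ is a function in $L_p(\R^d,\R^d)$, $p\in[1,\infty]$, or a finite signed measure. The main result of Butkovsky, L\^e and Mytnik \cite{BLM} says that \eqref{SDE} has a weak solution whenever
\begin{equation}\label{cond}
\frac dp<\frac1H-1,
\end{equation}
where a measure counts as the case $p=1$. We give an elementary proof of this result, for function drifts (Theorem~\ref{T:func}) and for measure drifts (Theorem~\ref{T:meas}).

Without the noise, such an equation need not have a solution. That Brownian noise restores well-posedness was shown by Zvonkin \cite{Zv} and Veretennikov \cite{Ver} for bounded drifts, and by Krylov and R\"ockner \cite{KR} for integrable ones. For $H=1/2$, inequality \eqref{cond} is their condition $p>d$. For general $H$ it is suggested by scaling. In a time $h$ the noise spreads over a distance $h^H$, and the average of $|b|$ over a ball of that radius is at most of order $h^{-Hd/p}$. So the drift should move the solution by at most $h^{1-Hd/p}$, and \eqref{cond} makes this small compared with $h^H$.

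For $H\ne1/2$ the noise is neither a semimartingale nor a Markov process. Nualart and Ouknine \cite{NO} treated this case by Girsanov's theorem, Catellier and Gubinelli \cite{CG} by nonlinear Young integration, and L\^e \cite{Le} by stochastic sewing. Weak existence for $\frac dp<\frac1{2H}-\frac12$ was obtained in \cite{ART,GG}. The range \eqref{cond} was reached in \cite{BLM}, where it is also shown that existence can fail under the opposite strict inequality. The proof there rests on a bound for all moments of $\int f(W^H_r+\psi_r)\,dr$, with $\psi$ an adapted process of finite variation. That bound is built in four stages: stochastic sewing, taming of singularities, the John--Nirenberg inequality, and a new Rosenthal-type sewing lemma with random controls. Butkovsky and Gallay \cite{BG} extended the result to time-dependent drifts and L\'evy noise with the same tools. Anzeletti \cite{Anz} gave a shorter argument, also by sewing, which covers nonnegative finite measures for $H<\frac1{2d}$. The recent constructions of strong solutions \cite{BLMa,GY} require $H<1/2$ and further restrictions on $p$.

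Our method is to estimate only the \emph{conditional mean} of this integral. To do so, we fix the time $r$ in the noise and vary the time in the drift. For smooth $f$ the ordinary chain rule gives
\begin{equation}\label{chain}
f(W^H_r+\psi_r)=f(W^H_r+\psi_s)+\int_s^r\nabla f(W^H_r+\psi_u)\cdot d\psi_u .
\end{equation}
Given the past up to time $u$, the vector $W^H_r$ is Gaussian with variance at least $c(r-u)^{2H}$. Hence the conditional mean of the last integrand is at most $C\|f\|_{L_p}(r-u)^{-H-Hd/p}$. This singularity is integrable exactly when \eqref{cond} holds. Lemma~\ref{L:key} is this computation, with a finite sum in place of the integral.

Conditional means turn out to be enough. The variation of the drift is an increasing process, so its higher moments follow by Khasminskii's argument. The integrals of signed functions, which appear when passing to the limit, are controlled by expanding a square.

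Several ingredients come from earlier work. From \cite{BLM} we keep the overall plan: measure the drift in $1$-variation, stop it, bound it in terms of itself, and conclude by tightness. The use of the variation as a random control goes back to \cite{ABLM}, and the Gaussian estimates of Lemma~\ref{L:gauss} are a standard input of the sewing proofs. For $H=1/2$, the expectation of \eqref{chain} is Duhamel's formula, which underlies Portenko's perturbation method \cite{Por}. For fractional noise, related ideas are the It\^o--Tanaka trick of \cite{CDR} and the freezing of the drift in \cite{OT}. The closest precedent for Lemma~\ref{L:key} that we know of is due to Gu and Yu \cite{GY}. As outlined in their introduction, for $H<1/2$ they estimate conditional moments of $|b(t,X_t)|$ by applying It\^o's formula to a semimartingale built from $u\mapsto\E[W^H_t|\F_u]$. They also use the sewing-based Krylov estimate of \cite{BG}. Finally, Khasminskii's argument \cite{Kh} and the energy identity \cite[Chapter~VI]{DM} are classical. Our contribution is the observation that the telescoping identity \eqref{tele} and these two classical facts give the whole theorem, for every $H$, $d$ and $p$ satisfying \eqref{cond}.

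Section~\ref{S:main} states the results, and Section~\ref{S:tools} recalls textbook facts on Besov spaces and Gaussian smoothing. The integral bounds are proved in Section~\ref{S:key} and applied to the equation in Section~\ref{S:proofs}.

\medskip
\textbf{Convention on constants.} Unless further parameters are listed, $C$ and $c$ are positive constants that depend only on $H,d,T$ and on the exponents in the statement at hand. They may differ between occurrences.

\section{Main results}\label{S:main}

We first fix notation. Measurable functions are Borel. We write $\C_b$ for the bounded continuous functions on $\R^d$, and $\C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. The space of finite signed $\R^d$-valued Radon measures on $\R^d$ is $\M$. The total variation of a path $\psi$ on $[s,t]$ is $\V{\psi}{s,t}$, and $P_v$ is convolution with the centered Gaussian density of covariance $vI$.

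Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks \cite[Chapter~2]{BCD}. The Besov space $\B^\alpha_p=\B^\alpha_{p,\infty}$ has the norm
$$
\|f\|_{\B^\alpha_p}:=\sup_{j\ge-1}2^{j\alpha}\|\Delta_jf\|_{L_p}.
$$
The blocks are convolutions with kernels bounded in $L_1$, so $L_p\subset\B^0_p$ and $\M\subset\B^0_1$. A sequence \emph{converges in $\B^{0-}_p$} if it is bounded in $\B^0_p$ and converges in $\B^{-\gamma}_p$ for every $\gamma>0$.

We work on complete probability spaces with a filtration $(\F_t)_{t\in[0,T]}$ such that $\F_0$ contains the null sets, and we put $\E^s:=\E[\,\cdot\,|\F_s]$. A continuous process $W^H$ is an \emph{$(\F_t)$-fBM} if
\begin{equation}\label{WB}
W^H_t=\int_0^tK_H(t,s)\,dB_s,\quad t\in[0,T],
\end{equation}
for some $d$-dimensional $(\F_t)$-Brownian motion $B$. Here \cite[Section~5.1.3]{Nu}
\begin{equation}\label{kernel}
K_H(t,s)=
\begin{cases}
c_Hs^{\frac12-H}\int_s^t(r-s)^{H-\frac32}r^{H-\frac12}\,dr,&H>\frac12,\\[4pt]
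c_Hs^{\frac12-H}\bigl(t^{H-\frac12}(t-s)^{H-\frac12}+(\frac12-H)\int_s^t(r-s)^{H-\frac12}r^{H-\frac32}\,dr\bigr),&H\le\frac12.
\end{cases}
\end{equation}

We use the two notions of solution from \cite{BLM}.

\begin{definition}\label{D:sol}
Let $W^H$ be an $(\F_t)$-fBM and let $X$ be a continuous $(\F_t)$-adapted process in $\R^d$.
\begin{enumerate}[(i)]
\item Let $b\colon\R^d\to\R^d$ be measurable. The pair $(X,W^H)$ is a \emph{weak solution} to \Eq{x;b} if, almost surely, $\int_0^T|b(X_r)|\,dr<\infty$ and
$$
X_t=x+\int_0^tb(X_r)\,dr+W^H_t,\quad t\in[0,T].
$$
\item Let $b\in\B^0_p$. The pair $(X,W^H)$ is a \emph{weak regularized solution} to \eqref{SDE} if, for every sequence $(g_k)$ in $\C^\infty_b$ that converges to $b$ in $\B^{0-}_p$,
$$
\sup_{t\in[0,T]}\Bigl|X_t-x-W^H_t-\int_0^tg_k(X_r)\,dr\Bigr|\to0\quad\text{in probability}.
$$
It belongs to the class \textbf{BV} if $\V{X-W^H}{0,T}<\infty$ almost surely.
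\end{enumerate}
\end{definition}

If $b$ is bounded and Lipschitz, Picard iteration gives a unique solution to \Eq{x;b}, adapted to the filtration of $W^H$. We call it the strong solution.

The first theorem concerns function drifts.

\begin{theorem}[{\cite[Theorem~2.5]{BLM}}]\label{T:func}
Suppose that $H\in(0,1)$, $d\in\N$ and $p\in[1,\infty]$ satisfy \eqref{cond}. Let $b\in L_p(\R^d,\R^d)$ be measurable and let $x\in\R^d$.
\begin{enumerate}[\rm(i)]
\item There exists a weak solution to \Eq{x;b}.
\item There is a constant $C=C(H,d,p,T,\|b\|_{L_p})$ such that every weak solution to \Eq{x;b} satisfies
$$
\bigl\|\,\V{X-W^H}{s,t}\bigr\|_{L_m(\Omega)}\le Cm\,(t-s)^{1-\frac{Hd}p},\qquad m\ge1,\quad 0\le s\le t\le T.
$$
\item Every weak solution to \Eq{x;b} is a weak regularized solution to \eqref{SDE}.
\item Every weak regularized solution to \eqref{SDE} in the class \textbf{BV} is a weak solution to \Eq{x;b}.
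\end{enumerate}
\end{theorem}

The second theorem concerns measure drifts. Its hypothesis on $H$ is \eqref{cond} with $p=1$.

\begin{theorem}[{\cite[Theorem~2.13]{BLM}}]\label{T:meas}
Let $H\in(0,\frac1{d+1})$, $b\in\M$ and $x\in\R^d$.
\begin{enumerate}[\rm(i)]
\item There exists a weak regularized solution to \eqref{SDE} in the class \textbf{BV}.
\item Let $b_n$ be bounded Lipschitz functions that converge to $b$ in $\B^{0-}_1$ and satisfy $\sup_n\|b_n\|_{L_1}<\infty$. Let $x_n\to x$, and let $X^n$ be the strong solution to \Eq{x_n;b_n}. Then the laws of $(X^n,W^H)$ are tight on $\C([0,T],\R^{2d})$, and each of their limit points is the law of a weak regularized solution to \eqref{SDE}.
\end{enumerate}
\end{theorem}

No result of \cite{BLM} is assumed below. That paper also contains a counterexample, theorems on local times, and strong uniqueness in dimension one. These are separate statements, and we do not revisit them.

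\section{Tools}\label{S:tools}

For $\beta\ge0$ put
$$
[f]_\beta:=\sup_{v\in(0,1]}v^{\beta/2}\|P_vf\|_{L_\infty}.
$$
The following facts are standard; we indicate their proofs for convenience.

\begin{proposition}\label{P:besov}
Let $p\in[1,\infty]$ and $\gamma>0$.
\begin{enumerate}[\rm(i)]
\item If $f\in\C_b$, then $\Delta_jf\in\C_b$, and the partial sums of $\sum_j\Delta_jf$ are uniformly bounded and converge to $f$ pointwise.
\item $\|\Delta_jf\|_{\B^{-\gamma}_p}\le C2^{-j\gamma}\|\Delta_jf\|_{L_p}$ for all $j\ge-1$.
\item $[f]_{d/p}\le\|f\|_{L_p}$ and $[f]_{d/p+\gamma}\le C\|f\|_{\B^{-\gamma}_p}$.
\item Let $b\in L_p$, or let $b\in\M$ and $p=1$. Then the functions $P_{1/n}b$ belong to $\C^\infty_b$, are bounded in $L_p$, and converge to $b$ in $\B^{0-}_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The partial sums in (i) are convolutions of $f$ with an approximate identity. Part (ii) holds because $\Delta_i\Delta_j=0$ for $|i-j|\ge2$. By \cite[Lemmas~2.1 and~2.4]{BCD}, for $v\in(0,1]$,
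$$
\|P_v\Delta_jf\|_{L_p}\le Ce^{-cv4^j}\|\Delta_jf\|_{L_p},\qquad
\|(P_v-I)\Delta_jf\|_{L_p}\le C(1\wedge v4^j)\|\Delta_jf\|_{L_p}.
$$
Summing the first bound over $j$ gives $\|P_vf\|_{L_p}\le Cv^{-\gamma/2}\|f\|_{\B^{-\gamma}_p}$. Together with H\"older's inequality $\|P_vf\|_{L_\infty}\le v^{-\frac d{2p}}\|f\|_{L_p}$ and the identity $P_v=P_{v/2}P_{v/2}$, this proves (iii). The second bound gives the convergence in (iv), and the rest of (iv) is Young's inequality.
\end{proof}

From now on $W^H$ is an $(\F_t)$-fBM. All our estimates use the noise only through the next lemma.

\begin{lemma}\label{L:gauss}
Let $f\in\C_b$, $\beta\ge0$ and $0\le u<r\le T$. For $\F_u$-measurable random vectors $\xi,\eta$ we have
\begin{align}
\bigl|\E^uf(W^H_r+\xi)\bigr|&\le C[f]_\beta(r-u)^{-\beta H},\label{g1}\\
\bigl|\E^u[f(W^H_r+\xi)-f(W^H_r+\eta)]\bigr|&\le C[f]_\beta(r-u)^{-\beta H-H}|\xi-\eta|.\label{g2}
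\end{align}
\end{lemma}

\begin{proof}
As noted in \cite[Appendix~B]{BLM}, $K_H(t,s)\ge c(t-s)^{H-\frac12}$. To see this, use $r^{H-\frac12}\ge s^{H-\frac12}$ in the first line of \eqref{kernel} and $(r-s)^{H-\frac12}\ge(t-s)^{H-\frac12}$ in the second, and integrate. Therefore $W^H_r-\E^uW^H_r=\int_u^rK_H(r,s)\,dB_s$ is a centered Gaussian vector, independent of $\F_u$, with covariance $\sigma^2I$, where $\sigma^2\ge v:=c(r-u)^{2H}$. We decrease $c$ so that $cT^{2H}\le1$. By independence,
$$
\E^uf(W^H_r+\xi)=P_{\sigma^2}f(\E^uW^H_r+\xi),
$$
and likewise for $\eta$. It remains to note that $\|P_{\sigma^2}f\|_{L_\infty}\le\|P_vf\|_{L_\infty}$ and that $\|\nabla P_{\sigma^2}f\|_{L_\infty}\le Cv^{-1/2}\|P_{v/2}f\|_{L_\infty}$.
\end{proof}

Finally, let $\psi$ be a continuous adapted process whose variation is almost surely finite. For $N>0$ put
\begin{equation}\label{stop}
\tau_N:=\inf\{t:\V{\psi}{0,t}\ge N\}\wedge T,\qquad \psi^N_t:=\psi_{t\wedge\tau_N}.
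\end{equation}
Then $\psi^N$ is continuous and adapted, and its variation is at most $N$. It coincides with $\psi$ on the event $\{\V{\psi}{0,T}\le N\}$.

\section{Key integral bounds}\label{S:key}

In this section $z$ is a continuous adapted process in $\R^d$ with $\V{z}{0,T}\le N$ for a deterministic $N$, and $Y:=W^H+z$. The constants $C$ do not depend on $z$ or $N$. We begin with the estimate from which everything else follows.

\begin{lemma}\label{L:key}
Let $0\le\beta<\frac1H-1$ and $f\in\C_b$. Then for $0\le s<t\le T$,
\begin{equation}\label{key}
\Bigl|\E^s\int_s^tf(Y_r)\,dr\Bigr|\le C[f]_\beta\Bigl((t-s)^{1-\beta H}+(t-s)^{1-\beta H-H}\,\E^s\V{z}{s,t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take a partition $\Pi=\{s=t_0<\dots<t_k=t\}$ and put $z^\Pi_r:=z_{t_i}$ for $r\in[t_i,t_{i+1})$. Then
\begin{equation}\label{tele}
\int_s^tf(W^H_r+z^\Pi_r)\,dr=\int_s^tf(W^H_r+z_s)\,dr+\sum_{i=1}^{k-1}\int_{t_i}^t\bigl(f(W^H_r+z_{t_i})-f(W^H_r+z_{t_{i-1}})\bigr)\,dr,
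\end{equation}
because for each fixed $r$ the terms with $t_i\le r$ telescope.

By \eqref{g1}, the conditional expectation given $\F_s$ of the first term on the right is at most $C[f]_\beta(t-s)^{1-\beta H}$ in absolute value. We condition the $i$th term of the sum on $\F_{t_i}$. By \eqref{g2}, the result is in absolute value at most
$$
C[f]_\beta|z_{t_i}-z_{t_{i-1}}|\int_{t_i}^t(r-t_i)^{-\beta H-H}\,dr\le C[f]_\beta|z_{t_i}-z_{t_{i-1}}|\,(t-s)^{1-\beta H-H},
$$
since $\beta H+H<1$. Applying $\E^s$ and summing over $i$, we obtain \eqref{key} with $W^H+z^\Pi$ in place of $Y$ on the left. Now let the mesh of $\Pi$ tend to zero and use bounded convergence.
\end{proof}

\begin{remark}
A sewing argument lets the increment $z_{t_i}-z_{t_{i-1}}$ act on the next small interval only, and then sums over dyadic scales. In \eqref{tele} each increment is used once and acts on the whole remaining interval $[t_i,t]$, so no sum over scales is needed.
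\end{remark}

For the rest of the paper we assume \eqref{cond}. The first consequence of Lemma~\ref{L:key} is a Krylov estimate.

\begin{corollary}\label{C:krylov}
The measure $\mu(D):=\E\int_0^T\I_D(Y_r)\,dr$ on $\R^d$ is absolutely continuous. For every measurable $f\ge0$ in $L_p$ and all $0\le s<t\le T$,
\begin{equation}\label{krylov}
\E^s\int_s^tf(Y_r)\,dr\le C\|f\|_{L_p}\Bigl((t-s)^{1-\frac{Hd}p}+(t-s)^{1-\frac{Hd}p-H}\,\E^s\V{z}{s,t}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Let $p<\infty$, and write the right-hand side of \eqref{krylov} as $\|f\|_{L_p}R$. Fix $G\in\F_s$ and consider the finite measure $\mu_G(D):=\E[\I_G\int_s^t\I_D(Y_r)\,dr]$. By Lemma~\ref{L:key} with $\beta=d/p$ and Proposition~\ref{P:besov}(iii), we have $|\int g\,d\mu_G|\le\|g\|_{L_p}\E[\I_GR]$ for all continuous $g$ with compact support. By duality, $\mu_G$ has a density whose $L_{p'}$ norm is at most $\E[\I_GR]$, where $\frac1p+\frac1{p'}=1$. H\"older's inequality gives $\int f\,d\mu_G\le\|f\|_{L_p}\E[\I_GR]$. Since $G$ is arbitrary, this is \eqref{krylov}. The choice $G=\Omega$, $[s,t]=[0,T]$ shows that $\mu$ is absolutely continuous.

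Let $p=\infty$. Condition \eqref{cond} also holds for large finite exponents, so $\mu$ is again absolutely continuous. Hence $f(Y_r)\le\|f\|_{L_\infty}$ for almost all $(r,\omega)$, and \eqref{krylov} follows.
\end{proof}

To pass to the limit in the equation we need a bound in a norm of negative regularity. Fix $\delta=\delta(H,d,p)>0$ such that $\frac dp+3\delta<\frac1H-1$.

\begin{lemma}\label{L:square}
For every $f\in\C_b\cap\B^{-\delta}_p$,
\begin{equation}\label{square}
\Bigl\|\sup_{t\in[0,T]}\Bigl|\int_0^tf(Y_r)\,dr\Bigr|\,\Bigr\|_{L_2(\Omega)}\le C(1+N)\|f\|_{\B^{-\delta}_p}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f$ is real-valued. For $g\in\C_b$ put $A^g_t:=\int_0^tg(Y_r)\,dr$. Lemma~\ref{L:key} with $\beta=\frac dp+3\delta$ and Proposition~\ref{P:besov}(iii) give
\begin{equation}\label{potential}
|\E^t(A^g_T-A^g_t)|\le C(1+N)\|g\|_{\B^{-3\delta}_p},\quad t\in[0,T].
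\end{equation}
Let $g\in\C_b\cap L_p$. We expand the square, and then use \eqref{potential} and \eqref{krylov} for $|g|$:
\begin{equation}\label{energy}
\E(A^g_T)^2=2\int_0^T\E\bigl[g(Y_t)\,\E^t(A^g_T-A^g_t)\bigr]\,dt\le C(1+N)^2\|g\|_{\B^{-3\delta}_p}\|g\|_{L_p}.
\end{equation}
For $g=\Delta_jf$, Proposition~\ref{P:besov}(ii) shows that
$$
\|g\|_{\B^{-3\delta}_p}\|g\|_{L_p}\le C2^{-3j\delta}\|\Delta_jf\|_{L_p}^2\le C2^{-j\delta}\|f\|_{\B^{-\delta}_p}^2.
$$
Since $A^f_T=\sum_jA^{\Delta_jf}_T$ by Proposition~\ref{P:besov}(i), summing the square roots of \eqref{energy} yields
$$
\|A^f_T\|_{L_2(\Omega)}\le C(1+N)\|f\|_{\B^{-\delta}_p}.
$$
Finally, by \eqref{potential}, $A^f_t$ differs from the martingale $\E^tA^f_T$ by at most $C(1+N)\|f\|_{\B^{-\delta}_p}$. Doob's inequality now gives \eqref{square} with the supremum restricted to any finite set of times. This suffices, because $A^f$ is continuous.
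\end{proof}

\section{Proofs of the main results}\label{S:proofs}

We first treat an arbitrary solution and prove parts (ii)--(iv) of Theorem~\ref{T:func}. We then construct a solution, for functions and measures at the same time.

\subsection{Moments of the drift and comparison of the two notions of solution}

\begin{proof}[Proof of Theorem~\ref{T:func}(ii)]
Let $M\ge\|b\|_{L_p}$. The constants below depend on $b$ only through $M$. Put $\psi:=X-W^H$ and $h_r:=|b(X_r)|$, so that $\V{\psi}{s,t}=\int_s^th_r\,dr$. For the stopped process \eqref{stop} we have
$$
\V{\psi^N}{s,t}=\int_s^th_r\I_{\{r\le\tau_N\}}\,dr\le\int_s^t|b(W^H_r+\psi^N_r)|\,dr.
$$
Hence \eqref{krylov} with $z=\psi^N$ and $f=|b|$ gives, for some $C_0=C_0(H,d,p,T)$,
$$
\E^s\V{\psi^N}{s,t}\le C_0M(t-s)^{1-\frac{Hd}p}+C_0M(t-s)^{1-\frac{Hd}p-H}\,\E^s\V{\psi^N}{s,t}.
$$
By \eqref{cond} we can choose $\ell>0$ with $C_0M\ell^{1-\frac{Hd}p-H}\le\frac12$. If $t-s\le\ell$, then the last term, which is finite, is absorbed by the left-hand side. We let $N\to\infty$ by monotone convergence, and we cut a general interval into $\lceil T/\ell\rceil$ equal parts. This gives
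\begin{equation}\label{first}
\E^s\int_s^th_r\,dr\le C_1(t-s)^{1-\frac{Hd}p},\qquad0\le s\le t\le T,
\end{equation}
with $C_1=C_1(H,d,p,T,M)$.

We finish with Khasminskii's argument. Fix $s<t$ and put $\kappa:=C_1(t-s)^{1-\frac{Hd}p}$. By \eqref{first}, $\E^u\int_u^th_r\,dr\le\kappa$ for every $u\in[s,t]$. For $m\in\N$ we integrate out $r_m,r_{m-1},\dots,r_1$ in turn, each time conditioning at the preceding time point, and get
$$
\E\Bigl(\int_s^th_r\,dr\Bigr)^m=m!\;\E\int_{s<r_1<\dots<r_m<t}h_{r_1}\cdots h_{r_m}\,dr_1\cdots dr_m\le m!\,\kappa^m.
$$
Thus the $L_m(\Omega)$ norm of $\V{\psi}{s,t}$ is at most $\lceil m\rceil\kappa\le2m\kappa$ for all real $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:func}(iii) and (iv)]
In both parts $X=W^H+\psi$, where $\psi$ is continuous, adapted and almost surely of finite variation. We claim that for any such process $\int_0^T|b(X_r)|\,dr<\infty$ almost surely, and that
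\begin{equation}\label{conv}
\sup_{t\in[0,T]}\Bigl|\int_0^t(g_k-b)(X_r)\,dr\Bigr|\to0\quad\text{in probability}
\end{equation}
whenever $g_k\in\C^\infty_b$ and $g_k\to b$ in $\B^{0-}_p$. The claim gives (iii) directly. It also gives (iv), because at least one such sequence exists by Proposition~\ref{P:besov}(iv), and limits in probability are unique.

Since $\P(\psi=\psi^N)\to1$, it is enough to prove the claim when the variation of $\psi$ is at most $N$. Then $\E\int_0^T|b(X_r)|\,dr<\infty$ by \eqref{krylov}. Write
$$
g_k-b=(g_k-P_{1/k}b)+(P_{1/k}b-b).
$$
The first term belongs to $\C_b$ and tends to zero in $\B^{-\delta}_p$, so Lemma~\ref{L:square} takes care of it. For the second term, with $\mu$ as in Corollary~\ref{C:krylov},
$$
\E\int_0^T|P_{1/k}b-b|(X_r)\,dr=\int_{\R^d}|P_{1/k}b-b|\,d\mu\to0.
$$
For $p<\infty$ this follows from \eqref{krylov}, as $P_{1/k}b\to b$ in $L_p$. For $p=\infty$ it follows from dominated convergence, as $P_{1/k}b\to b$ almost everywhere and $\mu$ is finite and absolutely continuous. This proves \eqref{conv}.
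\end{proof}

\subsection{Weak existence}

\begin{proposition}\label{P:stab}
Assume \eqref{cond} and let $b\in\B^0_p$. Let $b_n$ be bounded Lipschitz functions that converge to $b$ in $\B^{0-}_p$ and satisfy $\sup_n\|b_n\|_{L_p}<\infty$. Let $x_n\to x$, and let $X^n$ be the strong solution to \Eq{x_n;b_n}. Then the laws of $(X^n,W^H)$ are tight on $\C([0,T],\R^{2d})$, and each limit point is the law of a weak regularized solution to \eqref{SDE} in the class \textbf{BV}.
\end{proposition}

\begin{proof}
\textbf{Step 1: tightness.} Put $\psi^n:=X^n-W^H$. The bound of Theorem~\ref{T:func}(ii) holds for $\psi^n$ with a constant independent of $n$. By Kolmogorov's criterion the sequence $(\psi^n)$ is tight. Hence so is $(X^n,W^H,B)$, where $B$ is the Brownian motion in \eqref{WB}. Given a limit point of the laws of $(X^n,W^H)$, we pass to a further subsequence along which the triples converge in law to some $(\wh X,\wh W,\wh B)$. The variation is lower semicontinuous under uniform convergence, so
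$$
\E\V{\wh X-\wh W}{0,T}\le\Lambda:=\sup_n\E\V{\psi^n}{0,T}<\infty.
$$

\textbf{Step 2: the noise.} Let $(\wh\F_t)$ be the filtration generated by $(\wh X,\wh W,\wh B)$ and the null sets. For $s<t$, the increment $B_t-B_s$ is independent of the restriction of $(X^n,W^H,B)$ to $[0,s]$. Independence is preserved under convergence in law, so $\wh B$ is an $(\wh\F_t)$-Brownian motion. Moreover, $(\wh W,\wh B)$ has the same law as $(W^H,B)$. Relation \eqref{WB} depends only on this joint law, since the Wiener integral is an $L_2$ limit of fixed linear combinations of increments. Thus $\wh W$ is an $(\wh\F_t)$-fBM.

\textbf{Step 3: the equation.} For $g\in\C^\infty_b\cap\B^0_p$ consider the bounded continuous functional
$$
F_g(y,w):=1\wedge\sup_{t\in[0,T]}\Bigl|y_t-x-w_t-\int_0^tg(y_r)\,dr\Bigr|
$$
on $\C([0,T],\R^{2d})$. The equation for $X^n$ gives
$$
F_g(X^n,W^H)\le|x_n-x|+\Bigl(1\wedge\sup_{t\in[0,T]}\Bigl|\int_0^t(b_n-g)(W^H_r+\psi^n_r)\,dr\Bigr|\Bigr).
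$$
Outside an event of probability at most $\Lambda/N$, the process $\psi^n$ coincides with its stopped version \eqref{stop}, to which Lemma~\ref{L:square} applies. Therefore
$$
\E F_g(X^n,W^H)\le|x_n-x|+\frac\Lambda N+C(1+N)\|b_n-g\|_{\B^{-\delta}_p}.
$$
Letting $n\to\infty$ along the subsequence, we obtain
$$
\E F_g(\wh X,\wh W)\le\frac\Lambda N+C(1+N)\|b-g\|_{\B^{-\delta}_p},\qquad N>0.
$$
Now let $g_k\in\C^\infty_b$ converge to $b$ in $\B^{0-}_p$. We take $g=g_k$, and let first $k\to\infty$ and then $N\to\infty$. This gives $\E F_{g_k}(\wh X,\wh W)\to0$, which is the requirement of Definition~\ref{D:sol}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:func}(i)]
By Proposition~\ref{P:besov}(iv), we can apply Proposition~\ref{P:stab} with $b_n=P_{1/n}b$ and $x_n=x$. It provides a weak regularized solution in the class \textbf{BV}. By part (iv) of the theorem, this is a weak solution to \Eq{x;b}.
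\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:meas}]
Part (ii) is Proposition~\ref{P:stab} with $p=1$. Part (i) follows from the same proposition with $b_n=P_{1/n}b$ and $x_n=x$, a choice allowed by Proposition~\ref{P:besov}(iv).
\end{proof}

\end{document}
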